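\documentclass[11pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\def\Ex{{\mathbb{E}}}
\def\calT{{\mathcal{T}}}
\def\OPT{\mathit{OPT}}
\def\OPTU{\mathit{OPT}_{\!u}}
\def\ALG{\mathit{ALG}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\capacity}{\textsc{LinkCapacity}}

\title{Wireless Link Capacity under Shadowing\\ with Arbitrary Link Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{link capacity} problem asks for a largest subset of given wireless links that can be active at the same time. Under stochastic shadowing, the best approximation ratio known is $O(\log\Delta)$, where $\Delta$ is the ratio of the longest to the shortest link length. We give a \emph{constant-factor} approximation with power control, for arbitrary links in the plane, under log-normal shadowing and a range of other distributions. For uniform power we reduce the ratio to $O(\log\log\Delta)$. One of our tools is a constant-factor approximation for \emph{weighted} link capacity with power control in the deterministic physical model, for which the best ratio known was $O(\log^*\Delta)$.
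\end{abstract}

\section{Introduction}

Wireless links share a medium, so a scheduler has to decide which of them may transmit together. This decision is well understood when the strength of a signal is a fixed power of the distance it travels. Obstacles, however, make some signals much stronger and others much weaker than distance predicts. This effect is called \emph{shadowing}, and it is usually modeled by a random factor on each signal, most often a log-normal one.

Halld\'orsson and Tonoyan~\cite{HT17} began the study of approximation algorithms under shadowing, for links in arbitrary positions. Their main theorem gives a constant factor for links of nearly equal length, even against an optimum that uses power control. Taking the best length class then gives a ratio of $O(\log\Delta)$. They left the extension to unbounded length diversity open, and it is the subject of this paper.

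The difficulty is that shadowing creates weights. A dense group of links contains several with unusually strong signals, and these can transmit together. Different groups therefore have different values, and an algorithm must trade them off across all length scales.

\mypara{Problems and setting}
In {\capacity}, the input is a set of sender-receiver pairs in the plane, and the goal is a largest subset in which each signal exceeds $\beta$ times the interference at its receiver. With \emph{power control}, the algorithm and the optimum also choose the transmission powers. With \emph{uniform power}, neither does. Positions are worst-case, and the shadowing factors are independent and identically distributed. As in~\cite{HT17}, we compare the expected size of the output with the expected optimum.

\mypara{Our results}
Our main result (Thm.~\ref{T:main}) is a constant-factor approximation with power control, with no restriction on the link lengths. We keep the assumption of~\cite{HT17} that the tail of the distribution is not lighter than exponential, and add a decay condition that excludes power laws. The log-normal, Rayleigh, Rice and Nakagami distributions all qualify. Against this optimum, power control cannot be avoided: under log-normal shadowing, uniform power can lose a factor of $(\log\Delta)^{1-o(1)}$ (Prop.~\ref{P:gap}).

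For the uniform power problem we obtain an $O(\log\log\Delta)$-approximation (Thm.~\ref{T:uniform}). This result does not need the added decay condition.

The main result is proved by a reduction, which can be summarized as follows:
\begin{quote}
\emph{with power control, capacity under shadowing is weighted capacity without shadowing,}
\end{quote}
up to constant factors, where the weight of a link is determined by the number of links that can stand in for it. We complete the argument with a constant-factor approximation for the weighted problem (Cor.~\ref{C:weighted}), which to our knowledge is the first.

\mypara{Related Work}
Without shadowing, constant-factor approximations are known for uniform power~\cite{GHW14} and for power control~\cite{Kes11}. They extend to link-specific thresholds~\cite{HM12,Kes12}, but strong signals amount to thresholds arbitrarily close to zero, which to our knowledge those analyses do not cover. For weighted capacity with power control, the best ratio we know of is $O(\log^*\Delta)$~\cite{HT15}. It is obtained through conflict graphs, and the same paper shows that such graphs cannot represent feasibility more closely. Our algorithm works with cumulative interference instead. Correlated shadowing~\cite{HT19} and temporal fading~\cite{DHK15,HT17} are not treated here.

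We build on several earlier ideas. Our notion of sparsity is a form of Kesselheim's sufficient condition for feasibility~\cite{Kes11}, whose necessity was proved in~\cite{HT15}, and Lemma~\ref{L:power} extends his power assignment to groups of links. Section~\ref{S:compare} develops the geometric-mean and union-bound argument that~\cite{HT17} used for co-located links. The stack algorithm of Sec.~\ref{S:weighted} follows the local-ratio pattern~\cite{BBFNS01}. The nearest-sender argument of Sec.~\ref{S:lp} is adapted from~\cite{AM11}. Shifted and compressed quadtrees are standard~\cite{HP11}. The paper proves all the statements it needs.

\section{Models and Formulations}

\subsection{Communication Model}

The links of $L=\{1,\dots,n\}$ are numbered in non-decreasing order of length. Link $k$ has a sender $s_k$ and a receiver $r_k$, its \emph{endpoints}. We write $d_{jk}=|s_j-r_k|$, assumed positive, $l_k=d_{kk}$ and $\Delta=l_n/l_1$. The expressions $\log\Delta$ and $\log\log\Delta$ are read as at least 1.

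If $s_j$ uses power $P_j>0$, then $r_k$ receives $P_jX_{jk}/d_{jk}^\alpha$ from it, where $\alpha>2$ and $X_{jk}\ge0$ is the shadowing factor. Links with $X_{kk}=0$ are never used. For $j\ne k$, the \emph{affectance}, \emph{mean affectance} and \emph{truncated mean affectance} of $j$ on $k$ are
\[
a_j(k)=X_{jk}\,\bar a_j(k),\qquad
\bar a_j(k)=\frac{P_j\,l_k^\alpha}{P_kX_{kk}\,d_{jk}^\alpha},\qquad
\hat a_j(k)=\min\{1,\bar a_j(k)\}.
\]
A set $S$ is \emph{feasible} under given powers if $\sum_{j\in S\setminus k}a_j(k)<1/\beta$ for every $k\in S$, where $\beta\ge1$. Following~\cite{HT17}, we omit noise. Let $\OPT(L)$ be the largest size of a set that is feasible under some powers, and $\OPTU(L)$ the largest size under equal powers. The case where all $X_{jk}=1$ is the \emph{geometric path-loss} model, or GPL.

\subsection{Shadowing}

The $X_{jk}$ are independent copies of a fixed non-negative random variable $X$ with mean 1. Put $f(t)=\Pr[X\ge t]$, and note that $f(1)>0$. Let $g(\nu)$ be the largest integer $t\ge1$ with $\nu f(t)\ge t$, or 1 if there is none. This is an integer version of the sequence $g_n$ of~\cite{HT17}. By definition,
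\begin{equation}\label{E:g}
\nu f(g(\nu))\ge f(1)\,g(\nu)\qquad\text{and}\qquad \nu f(2g(\nu))\le 2g(\nu).
\end{equation}
We use two tail conditions, with positive constants $c_0,c_1,\kappa$:
\begin{itemize}
\item[(T1)] $g(\nu)\ge c_0\ln\nu$ for all $\nu\ge1$;
\item[(T2)] $f(\kappa t)\le c_1t^{-6}f(t)$ for all $t\ge1$.
\end{itemize}
The first is the hypothesis $g_n=\Omega(\log n)$ of~\cite{HT17}. The second is needed only in Sec.~\ref{S:general}.

Both hold if $f(t)=e^{-\Theta(t^\gamma)}$ as $t\to\infty$ for some $0<\gamma\le1$, which covers Rayleigh, Rice and Nakagami. Under \emph{log-normal shadowing} (LNS), $f(t)=Q(\frac{\ln t}{\sigma}+\frac\sigma2)$, where $Q$ is the standard normal tail. Then $g(\nu)=e^{\Theta(\sqrt{\ln\nu})}$, so (T1) holds. The inequality $Q(z+h)\le e^{-zh}Q(z)$ for $h\ge0$, used with $h=6\sigma$, gives (T2) with $\kappa=e^{6\sigma^2}$.

\subsection{Computational Aspects}

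An algorithm is given the positions, the realized factors $X_{jk}$ and the numbers $g(1),\dots,g(n)$. Our algorithms are randomized and run in time polynomial in the input size. Expectations are over both the shadowing and the algorithm's coins. Constants may depend on $\alpha$, $\beta$ and the distribution of $X$, but not on $L$. For weights $w_k$ we write $w(S)=\sum_{k\in S}w_k$.

\subsection{Technical Preliminaries}

\paragraph{Sampling.} We use three simple sampling facts.

\begin{lemma}\label{L:strong}
From $\nu$ fixed links, select those with $X_{ii}\ge g(\nu)$, stopping once $g(\nu)$ have been selected. The expected number selected is $\Omega(g(\nu))$.
\end{lemma}
\begin{proof}
Let $w=g(\nu)$. By (\ref{E:g}), the number of eligible links dominates a binomial variable $N$ with mean $\mu=f(1)w\le w$. As $\min\{N,w\}\ge N-N(N-1)/(2w)$, the expectation is at least $\mu-\mu^2/(2w)\ge\mu/2$.
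\end{proof}

\begin{lemma}\label{L:cleanup}
Let a set $S$ and its powers be chosen without using the factors $X_{jk}$ with $j\ne k$. If $\Ex\sum_{j\ne k\in S}\hat a_j(k)\le B\,\Ex|S|$, where $B\ge1$, then we can find a feasible subset of expected size at least $\Ex|S|/(4\beta B)$.
\end{lemma}
\begin{proof}
Keep each link independently with probability $\epsilon=1/(2\beta B)$, then remove those that fail. A failing link $k$ has $\sum_j\min\{1,\beta a_j(k)\}\ge1$ over the other kept links $j$. Averaged over $X_{jk}$, each term is at most $\beta\hat a_j(k)$. So at least $(\epsilon-\beta B\epsilon^2)\Ex|S|$ links remain in expectation.
\end{proof}

\begin{lemma}\label{L:thin}
Let $w_k\ge1$, $t_{jk}\ge0$ and $B\ge1$ satisfy $\sum_{j\ne k\in S}\min\{1/w_k,\,t_{jk}/w_j\}\le B|S|$. Then there is $T\subseteq S$ with $w(T)\ge|S|/(4B)$ and $\sum_{j\in T\setminus k}t_{jk}\le1$ for all $k\in T$.
\end{lemma}
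\begin{proof}
Put each $k$ into $T$ independently with probability $1/(2Bw_k)$. The expectation of
\[
w(T)-\sum_{j\ne k\in T}\min\{w_j,\,w_kt_{jk}\}
\]
is at least $|S|/(4B)$. Fix an outcome that attains this value or more. Delete every $j$ with $w_j\le w_kt_{jk}$ for some $k\in T\setminus j$. Then delete every $k$ with $\sum_jt_{jk}>1$ over the remaining $j\neq k$. The deleted weights are covered by disjoint sets of terms of the sum above.
\end{proof}

\paragraph{Sparsity.} The \emph{exposure} to link $j$ of a point $y$, and of a link $k>j$, are
\[
e_j(y)=\Big(\frac{l_j}{l_j+|y-s_j|}\Big)^\alpha
\qquad\text{and}\qquad e_{jk}=\max\{e_j(s_k),e_j(r_k)\}.
\]
A set $T$ is \emph{$\eta$-sparse} if $\sum_{j\in T,\,j<k}e_{jk}\le\eta$ for all $k\in T$. We denote by $W(L,w)$ the largest weight of a 1-sparse subset of $L$.

A set is \emph{separated} if, for all $j<k$ in it, both endpoints of $k$ are more than $4l_j$ away from $s_j$. They are then more than $3l_j$ away from both endpoints of $j$. Every $6^{-\alpha}$-sparse set is separated. Finally, $j$ is \emph{near} $k$ if $j<k$ and $|s_j-s_k|\le5l_k$.

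\begin{lemma}\label{L:pack}
Let $T$ be separated, let $y$ be a point and let $\rho>0$.
\emph{(a)} Only $O(1)$ links of $T$ with length at least $\rho$ have an endpoint within $5\rho$ of $y$.
\emph{(b)} The sum of $e_j(y)$ over $j\in T$ with $l_j\le\rho\le|y-s_j|$ is $O(1)$.
\end{lemma}
\begin{proof}
In (a), endpoints of distinct links are more than $3\rho$ apart. For (b), links with length in $(2^{-a-1}\rho,2^{-a}\rho]$ have senders more than $2^{-a}\rho$ apart. Hence $O(4^{a+b})$ of them have $|y-s_j|\in[2^b\rho,2^{b+1}\rho)$, and each contributes at most $2^{-\alpha(a+b)}$. The sum over $a,b\ge0$ converges since $\alpha>2$.
\end{proof}

\begin{lemma}\label{L:split}
Suppose $\sum_{j\in T\text{ near }k}e_{jk}=O(1)$ for all $k\in T$. For any constant $\eta>0$, we can partition $T$ into $O(1)$ sets that are $\eta$-sparse.
\end{lemma}
\begin{proof}
Scan $T$ in increasing order, and put each link into whichever of $N$ parts contributes least to its sum. This divides the bound by $N$, so for a constant $N$ it becomes at most $6^{-\alpha}$. Each part is then separated, because a violating pair would be near and have $e_{jk}\ge5^{-\alpha}$. Within a part, the links $j<k$ that are not near $k$ contribute $O(1)$, by Lemma~\ref{L:pack}(b) with $\rho=l_k$. The parts are thus $O(1)$-sparse, and a second scan, with the full sums, finishes the proof.
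\end{proof}

\paragraph{Squares.} Fix a half-open \emph{root square} that contains all endpoints and whose side is a power of two and at least $l_n$. By a \emph{square} we mean the root or a square obtained from it by repeated quartering. The side of $q$ is $|q|$. The \emph{home} $q(k)$ of link $k$ is the square containing $s_k$ with $l_k/8<|q(k)|\le l_k/4$.

\section{Comparing Shadowing to Weighted GPL}\label{S:compare}

The optimum can profit from signals that happen to be strong and from interferences that happen to be weak. We first limit the second effect, and then bound the optimum by a deterministic weighted problem.

\subsection{Weak Interference Is of Limited Use}

For $j\ne k$, let $Y_{jk}=Y_{kj}$ be the indicator of the event that $X_{jk}\ge1$ and $X_{kj}\ge1$. Over unordered pairs, these variables are independent with mean $p=f(1)^2$. The next lemma says that such pairs carry a constant share of a given cost, in all subsets at once.

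\begin{lemma}\label{L:luck}
Fix a set $I$ of links, weights $w_k\ge1$, a number $\lambda>0$, and symmetric costs $0\le c_{jk}\le1/\max\{w_j,w_k\}$. Let $c(S)$ and $c_Y(S)$ be the sums of $c_{jk}$ and of $c_{jk}Y_{jk}$ over the unordered pairs in $S$. There is a random variable $R\ge0$ with $\Ex R\le\sum_{k\in I}e^{-\lambda w_k}$ such that
\[
\tfrac p2\,c(S)\le c_Y(S)+\lambda|S|+R\qquad\text{for all }S\subseteq I.
\]
\end{lemma}
\begin{proof}
Let $\prec$ order $I$ by non-decreasing weight. For $k\in S$ define
\[
D_k(S)=\sum_{j\in S,\,j\prec k}c_{jk}\big(\tfrac p2-Y_{jk}\big)-\lambda,
\qquad\text{and let}\qquad
R=\max_{S\subseteq I}\sum_{k\in S}w_kD_k(S).
\]
The empty set shows that $R\ge0$. For $t\in[0,1]$ we have $\Ex e^{-tY_{jk}}=1-p(1-e^{-t})\le e^{-pt/2}$. Using this with $t=w_kc_{jk}$ gives $\Ex\exp(\sum_{k\in S}w_kD_k(S))\le e^{-\lambda w(S)}$ for each fixed $S$. By Jensen's inequality,
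\[
\Ex R\le\ln\sum_{S\subseteq I}e^{-\lambda w(S)}=\sum_{k\in I}\ln(1+e^{-\lambda w_k})\le\sum_{k\in I}e^{-\lambda w_k}.
\]
It remains to remove the weights. The set $S_t=\{k\in S:w_k\le t\}$ is an initial segment of $S$, so $D_k(S_t)=D_k(S)$ for $k\in S_t$. Therefore
\[
\sum_{k\in S}D_k(S)=\int_1^\infty\sum_{k\in S_t}w_kD_k(S_t)\,\frac{dt}{t^2}\le R,
\]
which is the claimed inequality.
\end{proof}

\subsection{An Upper Bound with Power Control}

Let $b_{jk}=(l_jl_k/(d_{jk}d_{kj}))^\alpha$. We claim that
\begin{equation}\label{E:cross}
b_{jk}\ge7^{-\alpha}e_{jk}\qquad\text{if $j$ is near $k$.}
\end{equation}
Indeed, let $\delta\le5l_k$ be the distance from $s_j$ to the closer endpoint of $k$. One of $d_{jk},d_{kj}$ is at most $\delta+l_j$, and the other is at most $\delta+l_j+l_k\le7l_k$.

\begin{theorem}\label{T:upper}
For any fixed weights $w_k\ge1$ and constants $K,\lambda>0$,
\[
\Ex[\OPT(L)]\le O(W(L,w))+\sum_{k\in L}\big(f(Kw_k)+e^{-\lambda w_k}\big).
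\]
\end{theorem}
\begin{proof}
Let $t_{jk}=e_{jk}$ if $j$ is near $k$, and $t_{jk}=0$ for all other ordered pairs. For $j<k$, put $c_{jk}=c_{kj}=\min\{1/w_k,\,t_{jk}/w_j\}$, and take $R$ from Lemma~\ref{L:luck}.

Remove from an optimal solution the links with $X_{kk}\ge Kw_k$, of which there are at most $\sum_kf(Kw_k)$ in expectation. Let $S$ be the rest. The powers cancel in the product $a_j(k)a_k(j)$. So for $j<k$ in $S$, using (\ref{E:cross}) and $c_{jk}\le\sqrt{t_{jk}/(w_jw_k)}$,
\[
a_j(k)+a_k(j)\ge2\sqrt{a_j(k)a_k(j)}\ge\frac{2Y_{jk}}{K}\sqrt{\frac{b_{jk}}{w_jw_k}}=\Omega(c_{jk}Y_{jk}).
\]
The affectances within $S$ sum to at most $|S|$, and hence $c_Y(S)=O(|S|)$. If $|S|>R$, Lemma~\ref{L:luck} gives $c(S)=O(|S|)$. Lemmas~\ref{L:thin} and~\ref{L:split} then produce a 1-sparse set of weight $\Omega(|S|)$. In all cases, $|S|\le R+O(W(L,w))$.
\end{proof}

\section{Computing Capacity with Power Control}

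We proceed in four steps. We approximate $W(L,w)$ for arbitrary weights. We show how to assign powers when each link of a sparse set is replaced by a group of strong links. We identify the links that may serve as such replacements. Finally, we choose weights for which Thm.~\ref{T:upper} is tight.

\subsection{Weighted Links}\label{S:weighted}

A square $q$ is \emph{below} link $k$ if $|q|\le l_k/4$ and $\dist(s_k,q)\le5l_k$. In that case let
\[
h_{qk}=\max_{y\in\{s_k,r_k\}}\Big(\frac{|q|}{|q|+\dist(y,q)}\Big)^\alpha,
\]
and otherwise let $h_{qk}=0$. Note that $h_{q(k)k}=1$, and that $e_{jk}\le8^\alpha h_{q(j)k}$ whenever $j$ is near $k$.

The algorithm lets a link treat each square in the cheaper of two ways: it can evict the links stored there, or it can tolerate its exposure to them.

\paragraph{Algorithm.} Start with an empty stack and with $u(q)=0$ for all $q$. For $k=1,\dots,n$, let $u_k$ denote the current function $u$. If
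\begin{equation}\label{E:push}
\sum_q\min\{u_k(q),\,w_kh_{qk}\}\le w_k/2,
\end{equation}
push $k$ and add $w_k$ to $u(q(k))$. Then pop the stack. Accept a popped link $k$ if its home is unmarked, and in that case mark all squares with $0<u_k(q)\le w_kh_{qk}$. Partition the accepted set $T$ by Lemma~\ref{L:split} and output the heaviest part.

\begin{theorem}\label{T:weighted}
For any positive weights and any constant $\eta>0$, the algorithm finds an $\eta$-sparse set of weight $\Omega(W(L,w))$.
\end{theorem}
\begin{proof}
We first check that Lemma~\ref{L:split} applies. If $j<k$ are both accepted, then $u_k(q(j))>0$ and $k$ did not mark $q(j)$. This square therefore contributes $w_kh_{q(j)k}$ to (\ref{E:push}). In particular $q(j)\ne q(k)$, so accepted links have distinct homes. It follows that $\sum_{j\in T,\,j<k}h_{q(j)k}\le1/2$ for all $k\in T$, as needed.

From now on $u$ is the final function, so $U=\sum_qu(q)$ is the total weight pushed. If a pushed link $j$ is rejected, then its home was marked by an accepted $k>j$, and $w_j$ is counted in $u_k(q(j))$. By (\ref{E:push}), the sum of $u_k$ over the squares marked by $k$ is at most $w_k/2$. Hence $U\le\frac32w(T)$.

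It remains to show that $W(L,w)=O(U)$. Every link $k$ satisfies
\begin{equation}\label{E:blocked}
\sum_q\min\{u(q),\,w_kh_{qk}\}\ge w_k/2,
\end{equation}
either because (\ref{E:push}) failed or because $u(q(k))\ge w_k$. Let $\eta'\le13^{-\alpha}$ be a small constant. By Lemma~\ref{L:split}, there is an $\eta'$-sparse set $T^*$ of weight $\Omega(W(L,w))$. Assign each square to the first link of $T^*$ that it is below, if there is one.

Consider $j<k$ in $T^*$ and a square $q$ below $j$. All of $q$ is within $6l_j$ of $s_j$, whereas an endpoint $y$ of $k$ has $|y-s_j|\ge12l_j$. Thus $\dist(y,q)\ge|y-s_j|/2$, and $h_{qk}=O((|q|/l_j)^\alpha e_{jk})$. There are $O((l_j/\rho)^2)$ squares of side $\rho$ below $j$. As $\alpha>2$, we obtain
\[
\sum_{q\text{ below }j}h_{qk}=O(e_{jk}).
\]
So the squares assigned to links before $k$ contribute $O(\eta'w_k)$ to (\ref{E:blocked}), which is at most $w_k/4$ if $\eta'$ is small. Every other square with $h_{qk}>0$ is assigned to $k$. These squares must then have total $u$-value at least $w_k/4$. Summing over $k\in T^*$ gives $w(T^*)\le4U$.
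\end{proof}

\subsection{Bundles}

Let $w_k\ge1$. A \emph{bundle of order $w_k$} for link $k$ is a set $G_k$ of at most $w_k$ links such that:
\begin{itemize}
\item[(B1)] each $i\in G_k$ has $X_{ii}\ge w_k$, $l_i\le l_k$, and both endpoints within $3l_k$ of $s_k$;
\item[(B2)] either $d_{ii'}\ge l_{i'}/2$ for all $i,i'\in G_k$, or $d_{ii'}\ge l_i/2$ for all $i,i'\in G_k$.
\end{itemize}
Put $\eta_0=8^{-\alpha}/4$.

\begin{lemma}\label{L:power}
Let $G_k$, $k\in T$, be disjoint bundles. Suppose that $\sum_{j\in T,\,j<k}e_j(y)\le\eta_0$ for each $k\in T$ and each endpoint $y$ of a link in $G_k$. Then we can compute powers for $G=\bigcup_kG_k$ such that $\sum_{i\in G\setminus i'}\bar a_i(i')\le2^{\alpha+2}$ for all $i'\in G$.
\end{lemma}
\begin{proof}
In this proof $j,k,m$ range over $T$. In decreasing order of $k$, let
\[
N_k=1+\sum_{m>k}\sum_{i\in G_m}\frac{P_i}{|s_i-s_k|^\alpha}.
\]
Give $i\in G_k$ the power $P_i=N_kl_k^\alpha/w_k$ in the first case of (B2), and $P_i=N_kl_i^\alpha/w_k$ in the second. The total power of $G_k$ is at most $N_kl_k^\alpha$.

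Let $y$ be an endpoint in $G_m$ and let $j<m$. The hypothesis gives $|y-s_j|\ge7l_j$. By (B1), $y$ is at distance at least $|y-s_j|/2$ from every endpoint in $G_j$. Also, the numbers $e'_j(y)=(l_j/|y-s_j|)^\alpha$ satisfy $\sum_{j<m}e'_j(y)\le2^\alpha\eta_0$.

Fix $i'\in G_k$, with receiver $r$ and signal $\Psi=P_{i'}X_{i'i'}/l_{i'}^\alpha$. Then $\Psi\ge w_kP_{i'}/l_{i'}^\alpha\ge N_k$. It suffices to show that
\[
\Phi=1+\sum_{i\in G}\frac{P_i}{|s_i-r|^\alpha}
\]
is at most $2^{\alpha+2}\Psi$. The term 1 and the bundles after $k$ contribute at most $2^\alpha N_k\le2^\alpha\Psi$. The bundle $G_k$ contributes at most $2^\alpha w_kP_{i'}/l_{i'}^\alpha\le2^\alpha\Psi$, in either case of (B2). The bundles before $k$ contribute at most $2^\alpha\sum_{j<k}N_je'_j(r)$. By the triangle inequality,
\[
\frac{e'_j(r)}{|s_i-s_j|^\alpha}\le2^\alpha\,\frac{e'_j(r)+e'_j(s_i)}{|s_i-r|^\alpha}.
\]
Expanding $N_j$, we therefore get
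\[
\sum_{j<k}N_je'_j(r)\le\sum_{j<k}e'_j(r)
+2^\alpha\sum_m\sum_{i\in G_m}\frac{P_i}{|s_i-r|^\alpha}\sum_{j<\min\{k,m\}}\big(e'_j(r)+e'_j(s_i)\big)
\le2\cdot4^\alpha\eta_0\Phi.
\]
Altogether, $\Phi\le2^{\alpha+1}\Psi+\Phi/2$.
\end{proof}

\begin{corollary}\label{C:weighted}
Under GPL with power control, the problem of finding a feasible set of maximum weight has a constant-factor approximation.
\end{corollary}
\begin{proof}
In a feasible set, $\sum_{j\neq k}b_{jk}=\sum_{j\neq k}a_j(k)a_k(j)\le1$ for each $k$. By (\ref{E:cross}) and Lemma~\ref{L:split}, its weight is $O(W(L,w))$. Conversely, take an $\eta_0$-sparse set from Thm.~\ref{T:weighted}, and apply Lemma~\ref{L:power} to the bundles $\{k\}$ of order 1. Keep each link with probability $1/(2^{\alpha+3}\beta)$ and remove those that fail. By Markov's inequality, a kept link fails with probability at most $1/2$.
\end{proof}

\subsection{Interchangeable Links}

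We now divide the links into classes, so that a link can be replaced by earlier links of its class. The division must preserve exposures. It must also be coarse enough that its size is controlled by the optimum, and not by $n$ or $\Delta$.

Scan $L$ in increasing order, and make a link a \emph{leader} if the set of leaders remains separated. Every link $k$ then has a leader $\pi(k)\le k$ such that some endpoint of $k$ is within $4l_{\pi(k)}$ of $s_{\pi(k)}$. Let $H$ be the set of endpoints of the leaders.

A square $q$ is \emph{active} if there are two points of $H$ that are at least $16|q|$ apart and are both within $300|q|$ of $q$. Let $\calT$ consist of the root, the active squares, and the smallest square containing each pair of active squares. Under inclusion, $\calT$ is a tree in which each node has at most four children. The \emph{type} of a point is the smallest square of $\calT$ that contains it.

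\begin{lemma}\label{L:types}
\emph{(a)} $|\calT|=O(W(L,1))$, where $1$ denotes unit weights.
\emph{(b)} Each link $k$ has an endpoint whose type has side at most $l_k/16$.
\emph{(c)} If $T\subseteq L$ is separated and $y$ has type $A$, then $\sum_{j\in T:\,l_j\le|A|}e_j(y)=O(1)$.
\end{lemma}
\begin{proof}
(a) Fix a leader $j$. The senders of later leaders are more than $3l_j$ apart, and so are their receivers. Thus $O(4^b)$ of these points lie within $2^bl_j$ of $s_j$, and the sum of $e_{jk}$ over later leaders $k$ is $O(1)$. By averaging, half of the leaders form an $O(1)$-sparse set. Lemma~\ref{L:split} gives $|H|=O(W(L,1))$.

To count active squares, let $H_i=H$ for all sufficiently small $i$, and then let $H_i$ be a maximal subset of $H_{i-1}$ with mutual distances at least $2^i$. Every point of $H$ is within $2^{i+1}$ of $H_i$. So an active square of side $2^i$ is within $302\cdot2^i$ of two distinct points of $H_i$. These are less than $2^{i+10}$ apart, so one of them is not in $H_{i+10}$. Charge the square to that point. A point is charged for at most ten values of $i$, and $O(1)$ times for each. There are thus $O(|H|)$ active squares, and adding their common ancestors at most doubles the number.

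(b) Let $\ell=l_{\pi(k)}\le l_k$. Some endpoint $y$ of $k$ is within $5\ell$ of both endpoints of $\pi(k)$. The square containing $y$ with side in $(\ell/32,\ell/16]$ is active.

(c) Put $a=|A|$. By Lemma~\ref{L:pack}(b), we need only consider $T_0=\{j\in T:l_j\le a,\ |s_j-y|\le a\}$, which we may assume is nonempty. Let $H_0$ be the set of endpoints of the leaders $\pi(j)$, $j\in T_0$, and let $\delta>0$ be its diameter. All of $H_0$ is within $7a$ of $y$, so $\delta\le14a$.

We must have $\dist(y,H_0)>8\delta$. Otherwise, the square containing $y$ with side in $(\delta/32,\delta/16]$ would be active and smaller than $A$.

Fix $x\in H_0$. Each $j\in T_0$ has an endpoint within $4l_{\pi(j)}+\delta\le5\delta$ of $x$. By Lemma~\ref{L:pack}(a), only $O(1)$ of these links have $l_j\ge\delta$, and each contributes at most 1. The others have $|s_j-x|\le6\delta$ and hence $|s_j-y|\ge\delta$. They contribute $O(1)$ by Lemma~\ref{L:pack}(b).
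\end{proof}

Two links are in the same \emph{class} if their senders have the same type and their receivers have the same type. Let $F_k$ be the set of links $i\le k$ in the class of $k$, and define
\begin{equation}\label{E:weights}
\nu_k=|F_k|,\qquad w_k=g(\nu_k).
\end{equation}

\begin{lemma}\label{L:twins}
Let $T$ be separated and 1-sparse. Then the sets $F_k$, $k\in T$, are disjoint. Any set of at most $w_k$ links $i\in F_k$ with $X_{ii}\ge w_k$ is a bundle of order $w_k$ for $k$. For $k\in T$, every endpoint $y'$ of a link in $F_k$ satisfies $\sum_{j\in T,\,j<k}e_j(y')=O(1)$.
\end{lemma}
\begin{proof}
Let $A$ be the smaller of the two types that define a class. By Lemma~\ref{L:types}(b), the diameter of $A$ is at most $l_i/10$ for \emph{every} link $i$ in the class. A separated set therefore contains at most one link of the class. The endpoints of $i\in F_k$ are within $l_k+l_k/10+l_i\le3l_k$ of $s_k$, which gives (B1). The first case of (B2) holds if $A$ contains the senders, and the second if it contains the receivers.

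For the last claim, let $y$ be the endpoint of $k$ that has the same type $A'$ as $y'$. The links $j$ with $l_j\le|A'|$ contribute $O(1)$ by Lemma~\ref{L:types}(c). For the others, $|y-y'|\le2l_j$, so $e_j(y')\le3^\alpha e_j(y)$, and we use the sparsity of $T$.
\end{proof}

\subsection{General Sets}\label{S:general}

Call link $k$ \emph{padded} if every square that contains exactly one of its endpoints has side at most $4l_k$. The next lemma shows that the weights (\ref{E:weights}) account for the whole optimum. There may be as many as $|\calT|^2$ classes, which is too many for a direct use of Thm.~\ref{T:upper}. However, a sparse set has few links whose two types are far apart in $\calT$, so we can afford to raise the weights of such links.

\begin{lemma}\label{L:tight}
Assume \emph{(T1)} and \emph{(T2)}. If all links of $L$ are padded, then $\Ex[\OPT(L)]=O(W(L,w))$ for the weights in~(\ref{E:weights}).
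\end{lemma}
\begin{proof}
Let $m=|\calT|$. For each $t=1,2,4,\dots$, partition $\calT$ afresh, as follows. While there is a non-root node with at least $t^2$ nodes in its remaining subtree, take a lowest one and cut off its subtree. This cuts at most $m/t^2$ edges and leaves components of at most $4t^2$ nodes each.

Let $\theta_k$ be the least such $t$ for which the two types of link $k$ lie in one component. It depends only on the class of $k$, and at most $4mt^2$ classes have $\theta_k=t$. Also $\theta_k\ge2$, since the components for $t=1$ are single nodes and the two types differ by Lemma~\ref{L:types}(b).

Suppose that $\theta_k=2t$. The path between the types of $k$ then uses an edge that was cut in the partition for $t$. The square $Z$ at the lower end of this edge contains exactly one endpoint of $k$, so $l_k\ge|Z|/4$. By Lemma~\ref{L:pack}(a), a separated set has $O(1)$ such links for each cut edge. With Lemma~\ref{L:split}, this gives
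\[
W(L,\theta)=O\Big(\sum_{t=1,2,4,\dots}2t\cdot\frac m{t^2}\Big)=O(m).
\]

Now apply Thm.~\ref{T:upper} with the weights $w'_k=\max\{w_k,\theta_k\}$, $K=2\kappa$ and $\lambda=1+2/c_0$. By (T2) and (\ref{E:g}), and by (T1), respectively,
\[
f(2\kappa w'_k)\le\frac{c_1f(2w_k)}{(w'_k)^6}\le\frac{2c_1}{\theta_k^3\,\nu_k\,g(\nu_k)^2}
\qquad\text{and}\qquad
e^{-\lambda w'_k}\le\frac{e^{-\theta_k}}{\nu_k^2}.
\]
Within a class the numbers $\nu_k$ are distinct, and $\sum_\nu1/(\nu g(\nu)^2)$ converges by (T1). A class with $\theta_k=t$ thus contributes $O(t^{-3})$ to the sum in Thm.~\ref{T:upper}. All classes together contribute $O(\sum_{t=1,2,4,\dots}mt^2\cdot t^{-3})=O(m)$.

Finally, $W(L,w')\le W(L,w)+W(L,\theta)$, and $m=O(W(L,w))$ by Lemma~\ref{L:types}(a).
\end{proof}

\paragraph{Algorithm.} Translate the endpoints into $[0,D]^2$, where $D\ge l_n$ is a power of two. Let $\epsilon>0$ be a small constant.
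\begin{enumerate}
\item Take the root square $[0,2D)^2-\xi$, with $\xi$ uniform in $[0,D)^2$. Let $L'$ be the set of padded links, and compute the classes and the weights (\ref{E:weights}) for the instance $L'$.
\item Use Thm.~\ref{T:weighted} to find a $6^{-\alpha}$-sparse set $T\subseteq L'$. Form $T'$ by keeping each link of $T$ independently with probability $\epsilon$.
\item For $k\in T'$, let $G_k$ consist of the first $w_k$ links $i\in F_k$ with $X_{ii}\ge w_k$, or of all such links if there are fewer.
\item Remove from $G_k$ every link that has an endpoint $y$ with $\sum_{j\in T',\,j<k}e_j(y)>\eta_0$.
\item Assign powers to $\bigcup_kG_k$ by Lemma~\ref{L:power}. Output the feasible subset $\ALG$ given by Lemma~\ref{L:cleanup}.
\end{enumerate}

\begin{theorem}\label{T:main}
Let $L$ be any set of links in the plane, under LNS or any other distribution satisfying \emph{(T1)} and \emph{(T2)}. Then
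\[
\Ex[|\ALG|]=\Theta(\Ex[\OPT(L)]),
\]
with constants that are independent of $n$ and $\Delta$.
\end{theorem}
\begin{proof}
If link $k$ is not padded, its endpoints lie in different squares of the smallest side exceeding $4l_k$. This has probability at most $\sqrt2/4<1/2$. Since $\xi$ is independent of the shadowing, $\Ex[\OPT(L')]\ge\Ex[\OPT(L)]/2$.

Now fix $\xi$. This determines $L'$ and $T$. By Thm.~\ref{T:weighted} and Lemma~\ref{L:tight}, $w(T)=\Omega(\Ex[\OPT(L')])$. By Lemmas~\ref{L:strong} and~\ref{L:twins}, Step~3 produces disjoint bundles of expected total size $\Omega(\epsilon\,w(T))$.

Suppose a link is placed in $G_k$. This event is independent of which links $j<k$ are in $T'$. By Lemma~\ref{L:twins}, each of its two sums in Step~4 therefore has conditional expectation $O(\epsilon)$. For small enough $\epsilon$, the link is removed with probability at most $1/2$.

The remaining bundles satisfy the hypothesis of Lemma~\ref{L:power}. Neither they nor their powers depend on the factors $X_{jk}$ with $j\ne k$. Lemma~\ref{L:cleanup} thus applies with $B=2^{\alpha+2}$, and gives $\Ex[|\ALG|]=\Omega(w(T))$. Averaging over $\xi$ proves the lower bound. The upper bound holds because $\ALG$ is feasible.
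\end{proof}

\section{Computing Capacity with Uniform Power}

In this section all powers are equal, unless stated otherwise. Let $M$ be the largest size of a set $S$ with $\sum_{j\in S\setminus k}\bar a_j(k)\le1$ for all $k\in S$. It depends on the shadowing only through the factors $X_{kk}$. By Lemma~\ref{L:thin} with unit weights, for any set $S$ and any $B\ge1$,
\begin{equation}\label{E:M}
\sum_{j\ne k\in S}\hat a_j(k)\le B|S|\qquad\text{implies}\qquad M\ge|S|/(4B).
\end{equation}
We first find a feasible set of expected size $\Omega(M)$, and then compare $M$ with the optimum.

\subsection{Arbitrary Signal Strengths}\label{S:lp}

Here the factors $X_{kk}$ are fixed and arbitrary. A strong link can tolerate senders that are very close to its receiver, so we let a linear program decide how much room each receiver gets.

Call a pair $(k,q)$ \emph{admissible} if $r_k\in q$, $\dist(s_k,q)\ge2|q|$, and some sender is at distance between $2|q|$ and $7|q|$ from $r_k$. There are $O(n^2)$ admissible pairs. Let $q^*$ be the set of points within $|q|$ of $q$, and let
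\[
\phi_{kq}(y)=\min\Big\{1,\ \frac{l_k^\alpha}{X_{kk}(|q|+|y-r_k|)^\alpha}\Big\}.
\]

\paragraph{Algorithm.} Let $C\ge1$ be a large constant. Maximize $Z=\sum z_{kq}$ over admissible pairs, subject to $0\le z_{kq}\le x_q\le1$, $\sum_qz_{kq}\le1$ for each $k$, and
\begin{align}
\textstyle\sum_{q:\,s_j\in q^*}x_q&\le C&&\text{for each }j\in L,\label{E:lp1}\\
\textstyle\sum_{(k,q)}z_{kq}\,\phi_{kq}(s_j)&\le C&&\text{for each }j\in L,\label{E:lp2}\\
\textstyle\sum_kz_{kq}\,\phi_{kq}(r_k)&\le Cx_q&&\text{for each }q.\label{E:lp3}
\end{align}
\emph{Open} each $q$ independently with probability $x_q/(4C)$. For each open $q$, \emph{select} each $(k,q)$ independently with probability $z_{kq}/x_q$. Let $S$ consist of the links that are selected exactly once and whose sender is not in $q^*$ for any open $q$. Output the subset $\ALG_u$ of $S$ given by Lemma~\ref{L:cleanup}.

\begin{theorem}\label{T:lp}
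For any fixed signal strengths, $\Ex[|\ALG_u|]=\Omega(M)$.
\end{theorem}
\begin{proof}
We first show that $Z\ge M/2$. By averaging, a set attaining $M$ has a subset $S^*$ of size at least $M/2$ such that $\sum_{k\in S^*\setminus j}\hat a_j(k)\le2$ for each $j\in S^*$. Let $\delta(y)$ be the distance from $y$ to the nearest sender of $S^*$. For $k\in S^*$, let $q_k$ be the largest square containing $r_k$ on which $\delta\ge2|q_k|$. Its parent fails this condition, so $\delta\le(4+2\sqrt2)|q_k|\le7|q_k|$ on $q_k$. Thus $(k,q_k)$ is admissible. Set $z_{kq_k}=x_{q_k}=1$ for $k\in S^*$, and set all other variables to 0.

If $y\in q_k^*$, then $|q_k|\le\delta(y)\le8|q_k|$. Only $O(1)$ distinct squares can satisfy both conditions for a given $y$, which proves (\ref{E:lp1}). Next, let $y$ be any point and let $s_j$ be its nearest sender in $S^*$. For $k\in S^*\setminus j$,
\[
d_{jk}\le\delta(y)+|y-r_k|\le\delta(r_k)+2|y-r_k|\le7(|q_k|+|y-r_k|).
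\]
Hence $\phi_{kq_k}(y)\le7^\alpha\hat a_j(k)$, and $\sum_{k\in S^*}\phi_{kq_k}(y)\le1+2\cdot7^\alpha$. This proves (\ref{E:lp2}). It also proves (\ref{E:lp3}), since $\phi_{kq}(r_k)\le3^\alpha\phi_{kq}(y)$ for any $y\in q$.

We turn to the rounding. A pair $(k,q)$ is selected with probability $z_{kq}/(4C)$. Given this, $k$ is selected again with probability at most $1/4$. As $s_k\notin q^*$, (\ref{E:lp1}) shows that $k$ is excluded on account of its sender with probability at most $1/4$. So $\Ex|S|\ge Z/(8C)$.

If distinct links $j,k\in S$ were selected as $(j,q')$ and $(k,q)$, then $d_{jk}\ge|q|$, and so $\hat a_j(k)\le2^\alpha\phi_{kq}(s_j)$. Fix $(j,q')$ and sum over $(k,q)$. When $q\ne q'$, both pairs are selected with probability at most $z_{jq'}z_{kq}$, and we use (\ref{E:lp2}). When $q=q'$, the probability is at most $z_{jq}z_{kq}/x_q$, and we use $\phi_{kq}(s_j)\le\phi_{kq}(r_k)$ and (\ref{E:lp3}). Each case contributes $O(z_{jq'})$. Therefore $\Ex\sum_{j\ne k\in S}\hat a_j(k)=O(Z)$, and Lemma~\ref{L:cleanup} applies with a constant $B$.
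\end{proof}

\subsection{Random Signal Strengths}

A \emph{cluster} is the set of all links with a given home. Let $v_k=g(\nu)$, where $\nu$ is the size of the cluster of $k$. Let $\Gamma$ be the sum of these values, taking one link from each cluster. The homes have at most $J=2+\log_2\Delta$ different sizes.

\begin{theorem}\label{T:uniform}
For any set $L$ of links and any distribution satisfying \emph{(T1)},
\[
\Ex[\OPTU(L)]=O(\log\log\Delta)\cdot\Ex[|\ALG_u|].
\]
\end{theorem}
\begin{proof}
By Thm.~\ref{T:lp}, it suffices to show that $\Ex[\OPTU(L)]=O(\lambda\,\Ex M)$ for $\lambda=\ln J+1/c_0$. Call two links $j,k$ \emph{distant} if $|s_j-s_k|\ge6\max\{l_j,l_k\}$.

\begin{claim}\label{C:clusters}
If $T$ is a fixed set of pairwise distant links and $\sum_{j\ne k\in T}v_je_k(s_j)=O(v(T))$, then $v(T)=O(\Ex M)$.
\end{claim}
\begin{proof}
Select $G_k$ from the cluster of each $k\in T$ as in Lemma~\ref{L:strong}. The union $G$ has size at most $v(T)$ and expected size $\Omega(v(T))$. So $|G|=\Omega(v(T))$ with constant probability.

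Within a cluster, lengths differ by a factor of at most 2, and any two senders are within half of either length. So $\bar a_i(i')\le2^\alpha/v_k$ for distinct $i,i'\in G_k$. For $i\in G_j$ and $i'\in G_k$ with $j\ne k$, we have $d_{ii'}\ge|s_j-s_k|/2$, and so $\bar a_i(i')=O(e_k(s_j)/v_k)$. The mean affectances within $G$ thus sum to $O(v(T))$, and we apply (\ref{E:M}).
\end{proof}

Take one link from each cluster whose home has a given size, and split these links according to the grid coordinates of their homes modulo 50. Each part is pairwise distant. It also has $\sum_ke_k(s_j)=O(1)$ for each $j$, by Lemma~\ref{L:pack}(b). The claim gives
\begin{equation}\label{E:gamma}
\Gamma=O(J\,\Ex M).
\end{equation}
Call link $k$ \emph{strong} if $X_{kk}\ge2v_k$, and \emph{ordinary} otherwise. We bound the two kinds separately.

\emph{Strong links.} By (\ref{E:g}), their expected number is at most $2\Gamma$. Condition on all $X_{kk}$, and apply Lemma~\ref{L:luck} to the strong links, with unit weights and $c_{jk}=\max\{\hat a_j(k),\hat a_k(j)\}$. After removing the conditioning, $\Ex R\le2\Gamma/J=O(\Ex M)$. A feasible set $S$ of strong links has $c_Y(S)\le|S|$. If $|S|>R$, then $c(S)=O(\lambda|S|)$, and so $|S|=O(\lambda M)$ by (\ref{E:M}). Hence $|S|\le R+O(\lambda M)$.

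\emph{Ordinary links.} Apply Lemma~\ref{L:luck} to $L$, with the weights $v$ and the costs
\[
c_{jk}=\max\Big\{\min\Big\{\frac{e_k(s_j)}{v_k},\frac1{v_j}\Big\},\ \min\Big\{\frac{e_j(s_k)}{v_j},\frac1{v_k}\Big\}\Big\}.
\]
By (T1), each cluster contributes at most $1/J$ to $\sum_ke^{-\lambda v_k}$. So again $\Ex R=O(\Ex M)$. Let $S$ be a feasible set of ordinary links. Since $d_{jk}\le l_k+|s_j-s_k|$, we have $a_j(k)\ge Y_{jk}e_k(s_j)/(2v_k)$ within $S$, and hence $c_Y(S)\le2|S|$. If $|S|>R$, then $c(S)=O(\lambda|S|)$.

Let $t_{jk}=\min\{2,\,v_je_k(s_j)/v_k\}$ for distant pairs, and $t_{jk}=2$ for the others. Pairs that are not distant have $c_{jk}\ge7^{-\alpha}/\max\{v_j,v_k\}$. So in both cases, $\min\{1/v_k,\,t_{jk}/v_j\}=O(c_{jk})$. If $|S|>R$, Lemma~\ref{L:thin} therefore gives a set $T$ with $v(T)=\Omega(|S|/\lambda)$ and $\sum_{j\in T\setminus k}t_{jk}\le1$ for all $k\in T$. The latter condition does not involve the shadowing, and every set that meets it satisfies the hypothesis of Claim~\ref{C:clusters}. Hence $|S|\le R+O(\lambda\,\Ex M)$.

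Adding the two bounds and taking expectations completes the proof.
\end{proof}

\subsection{Uniform Power Cannot Match Power Control}

The last algorithm retains the $O(\log\Delta)$ guarantee of~\cite{HT17} against power control. Indeed, a separated set has at most one link per cluster. Thm.~\ref{T:upper}, with weights $v$, $K=2$ and $\lambda=1/c_0$, therefore gives $\Ex[\OPT(L)]=O(\Gamma)$, and we can use (\ref{E:gamma}). With uniform power, this guarantee is nearly the best possible.

\begin{proposition}\label{P:gap}
Under LNS, there are instances with arbitrarily large $\Delta$ on which
$\Ex[\OPT(L)]\ge(\log\Delta)^{1-o(1)}\,\Ex[\OPTU(L)]$.
\end{proposition}
\begin{proof}
Place $s_k=10^k$ and $r_k=2\cdot10^k$ on a line, so that $n=\Theta(\log\Delta)$. Since $e_{jk}=10^{-\alpha(k-j)}$, the instance is 1-sparse. Take an $\eta_0$-sparse subset of size $\Omega(n)$, and use its links with $X_{kk}\ge1$ as bundles of order 1. Lemmas~\ref{L:power} and~\ref{L:cleanup} give $\Ex[\OPT(L)]=\Omega(n)$.

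Now use uniform power, and put $w=g(n)=n^{o(1)}$. In expectation, at most $2w$ links have $X_{kk}\ge2w$. Let $S$ be a feasible set of other links. For $j<k$ in $S$ we have $d_{jk}\le2l_k$, so $a_j(k)\ge Y_{jk}/(2^{\alpha+1}w)$. Apply Lemma~\ref{L:luck} with all weights $w$, all costs $1/w$ and $\lambda=1/c_0$. It gives $\binom{|S|}{2}/w=O(|S|+R)$ with $\Ex R\le1$. Thus $|S|\le R+O(w)$, and $\Ex[\OPTU(L)]=O(w)$.
\end{proof}

\section{Conclusions}

With power control, link capacity under log-normal shadowing can be approximated within a constant factor for all link lengths, and so can weighted capacity under GPL. With uniform power, we have reduced the dependence on $\Delta$ exponentially but have not removed it. Whether a constant factor is possible there remains open.

Our constant-factor result does not cover power-law tails, and neither shadowing result covers distributions with $g(\nu)=o(\log\nu)$. Independence is used in Lemmas~\ref{L:strong}, \ref{L:cleanup} and~\ref{L:luck}, so these are the statements that an extension to correlated shadowing would have to replace.

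\end{document}
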